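# Which weights respecting support satisfy the MacWilliams extension theorem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every q ≥ 3 we determine all weights on 𝔽_qⁿ that respect support and have the MacWilliams extension property. Up to renaming their values, they are weighted poset weights of an explicit form, and the property can be tested on codes of dimension at most two. We also classify the weighted poset metrics with the extension property, for arbitrary posets and for module alphabets over arbitrary rings. Over every finite field, we classify the weighted poset metrics that admit a MacWilliams identity and the combinatorial metrics that have the extension property.

## 1. Introduction

A weight w on a module H has the *MacWilliams extension property* (MEP) if every weight-preserving linear map from a submodule (a *code*) into H extends to a weight-preserving automorphism (an *isometry*) of H. The property depends only on the level sets of w, which we call *spheres*. MacWilliams proved it for the Hamming weight on 𝔽_qⁿ.

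Following Machado and Firer [4], a weight w: 𝔽_qⁿ → ℝ_{≥0} *respects support* if it vanishes exactly at 0 and

supp x ⊆ supp y ⟹ w(x) ≤ w(y).

This class contains the weighted Hamming, poset, poset-block, digraph, burst and symbol-pair weights. Two subfamilies have been studied in depth.

* **Weighted poset weights** [1, 4, 8]. Let P be a finite poset, ω: P → ℝ_{>0}, and H = ⊕_{i∈P} H_i. Write ↓A for the ideal (down-set) generated by A, and put ⟨x⟩ = ↓{i : x_i ≠ 0}. The weight is w(x) = ω(⟨x⟩), where ω(I) = Σ_{i∈I} ω(i). On 𝔽_qⁿ, the blocks H_i = 𝔽_q^{k_i} come from a partition of the coordinates.
* **Combinatorial weights**, due to Gabidulin. Let 𝓕 be a covering of [n] in which no member contains another. The weight of x is the least number of members needed to cover supp x.

### Previous results

An unweighted poset has the MEP exactly when it is hierarchical (Barra and Gluesing-Luerssen [6]). Binary hierarchical weighted posets were treated by Etzion, Firer and Machado [7] and in [4].

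The most general classification is that of Xu, Kan and Han [1]; see also [3]. It covers module alphabets, but assumes that P is hierarchical or that ω ≡ 1. Likewise, the weighted posets admitting a MacWilliams identity were known when ω ≡ 1, or when P is hierarchical and ω is integer-valued. See [1, §6.2] and [2], which build on work of Kim–Oh, Pinheiro–Firer and Machado–Firer.

For combinatorial weights, Pinheiro, Machado and Firer [5] treated disconnected coverings. They conjectured that a connected covering has the MEP exactly when it consists of all subsets of one size. Counterexamples to the "if" direction were given in [2], which left the classification open.

### New results

The *colours* of a weighted poset are the level sets of τ(i) = ω(↓i). They are antichains, and we order them by τ. The *profile* of A ⊆ P is the list of numbers |A ∩ O|, where O runs over the colours. The space H is *balanced* if blocks of the same colour are isomorphic, and two ideals have the same weight exactly when they have the same profile.

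Two colours are *related* if some element of one is comparable with some element of the other. They are *linked* if some, but not all, such pairs are comparable. Write H_A = ⊕_{i∈A} H_i.

**Theorem 1.** Let q ≥ 3 and let w be a weight on 𝔽_qⁿ that respects support. The following are equivalent.

(a) w has the MEP.

(b) Every weight-preserving linear map on a code of dimension at most 2 extends to an isometry.

(c) w has the same spheres as a balanced weighted poset weight in which:

* every colour has blocks of dimension 1 or has at most q elements;
* every colour is linked to at most one other;
* every linked pair of colours has the form {b₁,b₂}, {t₁,t₂}, where t_i is the unique element covering b_i and dim H_{b_i} = 1.

For weighted posets we can allow any ring, including 𝔽₂. A module N is *strong pseudo-injective* if every injective homomorphism from a submodule of N into N extends to an automorphism. It is *N′-injective* if every homomorphism from a submodule of N′ into N extends to N′.

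As in [1, Condition (C)], we assume that some nonzero module embeds in every block. This is automatic for nonzero blocks over a field.

**Theorem 2.** Let the H_i be left modules over a ring, all containing a copy of a module M ≠ 0. A weighted poset weight on H has the MEP if and only if the following hold.

* **(E1)** H is balanced.
* **(E2)** Each H_i is strong pseudo-injective, and H_i is H_j-injective whenever i < j.
* **(E3)** For each colour O, the Hamming weight on H_O (the number of nonzero blocks) has the MEP.
* **(E4)** Each colour is linked to at most one other. Each linked pair has the form {b₁,b₂}, {t₁,t₂}, where t_i is the unique element covering b_i, and every nonzero homomorphism from a submodule of H_{b₁} to H_{t₁} is injective.

A hierarchical poset has no linked colours, and we recover [1, Theorem 6.2(4)]. Linked colours do occur. Two disjoint chains b₁ < t₁ and b₂ < t₂, with ω(b_i) = 1 and ω(t_i) = 2, give a weight with the MEP on 𝔽_q⁴.

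A *tower* is a set of pairwise related colours of a common size m, each labelled by 1,…,m, with the following property. Every permutation of the labels, applied simultaneously to these colours and fixing the rest of P, is an automorphism of P.

**Theorem 3.** For any weighted poset weight on 𝔽_qⁿ, the following are equivalent.

(a) The partition into spheres is Fourier-reflexive. Equivalently [10], the distance relations form an association scheme.

(b) There is a MacWilliams identity: the weight distribution of a code for the dual poset determines the weight distribution of its dual code for P.

(c) The isometry group is transitive on every sphere.

(d) H is balanced and the colours can be partitioned into towers.

Thus statements (2)–(6) of [1, Theorem 6.5] are equivalent with no hypothesis on P or ω. The ordered Hamming scheme of Martin and Stinson is an example with one tower.

**Theorem 4.** A combinatorial weight on 𝔽_qⁿ has the MEP if and only if one of the following holds.

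(a) 𝓕 is a partition into sets of equal size d, and d = 1 or |𝓕| ≤ q.

(b) q = 2, n ≥ 3, and 𝓕 consists of all 2-subsets or of all (n−1)-subsets of [n].

Theorem 1 is false for q = 2 (see §7), and we do not classify all binary weights that respect support. Theorems 2–4 include the binary case.

## 2. Tools

We use two known facts.

**Fact A** [1, Lemma 3.1 and Corollary 3.1]. For a weighted poset with nonzero blocks, let Γ be the group of automorphisms of P that preserve ω and the isomorphism types of the blocks. Every isometry g *induces* some γ ∈ Γ, meaning that ⟨gx⟩ = γ⟨x⟩ for all x. The component H_i → H_j of g is zero unless j ≤ γi, and it is an isomorphism for j = γi.

**Fact B** (MacWilliams; Dyshko [9]; see [1, Lemma 5.3]). The Hamming weight on (𝔽_q^k)^m has the MEP if and only if k = 1 or m ≤ q.

When the MEP fails in Fact B, it fails in dimension two. Let ℓ₁,…,ℓ_{q+1} be pairwise independent functionals on 𝔽_q². Pad the map

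(ℓ₁(c),…,ℓ_{q+1}(c)) ↦ (c,…,c,0), c ∈ 𝔽_q²,

with zeros. It preserves Hamming weight, but changes the number of blocks used by the code, so it does not extend.

**Lemma 5.** Assume (E2). If f: C → H is linear and ⟨fc⟩ = ⟨c⟩ for all c ∈ C, then f extends to an automorphism g with ⟨gx⟩ = ⟨x⟩ for all x ∈ H.

*Proof.* Fix i and let W = {c ∈ C : c_j = 0 for all j > i}. The coordinates of fc above i also vanish for c ∈ W. Hence on W the maps c ↦ c_i and c ↦ (fc)_i have the same kernel. Strong pseudo-injectivity gives α_i ∈ Aut(H_i) with (fc)_i = α_i c_i on W.

The map c ↦ (fc)_i − α_i c_i therefore factors through the projection of C to ⊕_{j>i} H_j. Relative injectivity passes to finite direct sums [11, 16.13], so this map extends to β_i: ⊕_{j>i} H_j → H_i. Define

(gx)_i = α_i x_i + β_i((x_j)_{j>i}).

Then g extends f. It is triangular with invertible diagonal, so it is invertible. For the same reason, gx vanishes on {j : j ≥ i} exactly when x does. Thus ⟨gx⟩ = ⟨x⟩. ∎

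Call x *principal with top i* if ⟨x⟩ = ↓i.

## 3. The extension property forces a weighted poset

In this section q ≥ 3 and w respects support on H = 𝔽_qⁿ. Write w(S) for the weight of a vector with support S. Define a relation on the coordinates by

b ≼ a ⟺ w(S ∪ {b}) = w(S) for every S containing a.

This is a preorder. Indeed, if c ≼ b ≼ a and a ∈ S, then w(S) ≤ w(S ∪ {c}) ≤ w(S ∪ {b,c}) = w(S).

Let P be the quotient poset, with the equivalence classes as blocks. Adding coordinates one at a time shows that w(x) depends only on ⟨x⟩.

The next lemma is a form of the description of the isometry group in [4]. We give a short proof.

**Lemma 6.** Every isometry of w induces an automorphism of P.

*Proof.* The function

D(v) = Σ_{x∈H} Σ_{λ∈𝔽_q} |w(x+λv) − w(x)|

is invariant under isometries. Suppose that coordinate a of v is nonzero, and let N = {y : y_a = 0}. The lines y + 𝔽_q v, for y ∈ N, partition H. Therefore

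D(v) = Σ_{y∈N} Σ_{α,β} |w(y+αv) − w(y+βv)| ≥ 2 Σ_{y∈N} Σ_{α≠0} (w(y+αv) − w(y)).

The right side equals

d_a := 2 Σ_{x∉N} w(x) − 2(q−1) Σ_{y∈N} w(y),

which does not depend on v. Equality holds exactly when, for each y ∈ N, the value w(y+αv) is independent of α ≠ 0 and is at least w(y).

We claim that D(v) = d_a if and only if b ≼ a for all b ∈ supp v. If the latter holds, then ⟨y+αv⟩ = ⟨y⟩ ∪ ⟨e_a⟩ for α ≠ 0, which gives equality.

Conversely, assume equality and let a ∈ S. Since q ≥ 3, we can choose x with support S and x_b ≠ −v_b for all b ∈ S. Then x and x+v lie outside N on the same line, so w(S) = w(S ∪ supp v). Monotonicity gives b ≼ a for all b ∈ supp v. This proves the claim.

If b ≼ a and b ≠ a, then d_b ≤ D(e_a+e_b) = d_a, with equality exactly when a ≼ b. So d defines a strictly increasing function on P.

By the claim, a principal vector with top i has D(v) = d_i. A nonprincipal vector has D(v) > d_a for all a ∈ supp v. It follows that the vectors with D(u) < δ span ⊕_{d_i<δ} H_i. Consequently, v ≠ 0 is principal exactly when it is outside the span of {u : D(u) < D(v)}. Isometries therefore permute the principal vectors.

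Let u and v be principal with tops i and j. We show that j ≤ i exactly when, for some λ ≠ 0, the vector u+λv is principal and D(u+λv) = D(u).

* If j ≤ i, choose λ ≠ 0 with u_i + λv_i ≠ 0.
* If j > i, then D(u+λv) = d_j > d_i for all λ ≠ 0.
* If i and j are incomparable, then u+λv is not principal for any λ ≠ 0.

Thus an isometry g permutes the tops by an automorphism γ of P. For an ideal I, the space H_I is spanned by the principal vectors with top in I. Hence gH_I = H_{γI}, and so ⟨gx⟩ = γ⟨x⟩. ∎

**Proposition 7.** If w satisfies Theorem 1(b), then w has the same spheres as a weighted poset weight.

*Proof.* Let Γ be the group of automorphisms of P induced by isometries. Call two subsets *conjugate* if they lie in one Γ-orbit. Extension from one-dimensional codes shows that w(x) = w(y) exactly when ⟨x⟩ and ⟨y⟩ are conjugate.

List the orbits O₁,…,O_r of Γ on P in order of nondecreasing height. Then X_j = O₁ ∪ … ∪ O_j is an invariant ideal, and the elements of O_j are maximal in it.

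*Exchange step.* Let I ⊆ X_j be an ideal. Let a, a′ be distinct elements of O_j∖I such that I ∪ {a,a′} is an ideal. We show that I ∪ {a} and I ∪ {a′} are conjugate.

Choose nonzero vectors e_i ∈ H_i and write e_A = Σ_{i∈A} e_i. Put L = X_j∖(I ∪ {a,a′}). Since q ≥ 3, there are four pairwise independent functionals ℓ₁,…,ℓ₄ on 𝔽_q². Define

φ(c) = ℓ₁(c)e_a + ℓ₂(c)e_{a′} + ℓ₃(c)e_I + ℓ₄(c)e_L,

and define ψ(c) in the same way with a and a′ interchanged. Both maps are injective.

At most one functional vanishes at a given c ≠ 0. If it is ℓ₁ or ℓ₂, the ideals of φ(c) and ψ(c) are X_j∖{a} and X_j∖{a′} in some order, and these are conjugate. In all other cases the two ideals are equal. So φ(c) ↦ ψ(c) preserves weight and extends to an isometry, which induces some γ ∈ Γ.

Taking c in ker ℓ₁ and in ker ℓ₂ shows that γ interchanges a and a′. Taking c in ker ℓ₄ shows that γ stabilizes I ∪ {a,a′}. Hence γ(I ∪ {a}) = I ∪ {a′}.

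*Conclusion.* We prove by induction on j that ideals I, J ⊆ X_j are conjugate if they meet each orbit in equally many elements. By induction we may assume I ∩ X_{j−1} = J ∩ X_{j−1}. Every set between this common part and I ∪ J is an ideal. We can therefore pass from I to J by exchange steps in O_j.

Thus w(x) = w(y) exactly when ⟨x⟩ and ⟨y⟩ meet each orbit in equally many elements. The weighted poset weight with ω = (|P|+1)^j on O_j has these same spheres. ∎

## 4. Proofs of Theorems 2 and 1

### Necessity in Theorem 2

Assume the MEP and let Γ be as in Fact A. Condition (E2) is part of [1, Theorem 6.1(2)]. Regard M as a submodule of every block. For s ∈ M, let s_A be the vector with entry s on A and zero elsewhere.

**Step 1: (E1).** If I and J are nonempty ideals of equal weight, the map s_I ↦ s_J preserves weight. Hence I and J are conjugate under Γ. Applied to principal ideals, this shows that the colours are the Γ-orbits. So ω and the block type are constant on each colour, and (E1) follows.

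We record two consequences of the MEP.

**(Y)** *If a union X of colours is an antichain, then subsets A, A′ ⊆ X with equal profiles are conjugate.*

Indeed, (↓X∖X) ∪ A and (↓X∖X) ∪ A′ are ideals of equal weight.

**(Z)** *If a and a′ have the same colour and are nonmaximal elements of an ideal I, then some γ ∈ Γ stabilizes I and sends a to a′.*

To see this, let A be the set of maximal elements of I. The map r_A + s_{\{a\}} ↦ r_A + s_{\{a′\}}, for r, s ∈ M, preserves weight. An extension induces the required γ.

**Step 2: (E3).** Let C ⊆ H_O, and let f: C → H_O preserve Hamming weight. By (Y), f preserves w, so it extends to an isometry g. By Fact A, the map x ↦ (gx)|_O on H_O permutes the blocks by isomorphisms. It is a Hamming isometry extending f.

**Step 3: linked colours have size two.** Let B and T be linked, with B the earlier colour. Each element of T lies above the same number d of elements of B, and 0 < d < |B|. By (Y), every d-subset of B arises in this way. Hence

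|T| ≥ (|B| choose d) ≥ |B|.

The symmetric argument gives |B| ≥ |T|. So |B| = |T| = m, we have d ∈ {1, m−1}, and each d-subset arises once. We can label the elements so that either

* b_i < t_j exactly when i = j, or
* m ≥ 3 and b_i < t_j exactly when i ≠ j.

Each γ ∈ Γ permutes the labels of B and of T in the same way.

In the second case, apply (Z) to I = ↓{t₁,t₂}, a = b₁ and a′ = b₃. The resulting permutation stabilizes {1,2} and sends 1 to 3, which is impossible.

Now suppose that the first case holds with m ≥ 3. The ideals ↓t_i ∪ (↓B∖B) ∪ {b_j}, for i ≠ j, all have the same weight. So Γ is 2-transitive on the labels. In the coordinates (t₂,t₃; b₁,b₂,b₃), consider

(r, s; s, 0, r) ↦ (r, s; r, s, 0), r, s ∈ M.

Its effect on ideals is as follows.

| Case | Ideal of the word | Ideal of its image |
|---|---|---|
| r ≠ 0, s = 0 | ↓{t₂,b₃} | ↓{t₂,b₁} |
| r = 0, s ≠ 0 | ↓{t₃,b₁} | ↓{t₃,b₂} |
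| r ≠ 0, s ≠ 0 | ↓{t₂,t₃,b₁} | ↓{t₂,t₃,b₁} |

By 2-transitivity the map preserves weight. An extension would send label 3 to label 1 by the first row, and would fix label 3 by the second. This contradiction gives m = 2.

**Step 4: t_i is the unique cover of b_i.** Suppose z > b₂ and z ≱ t₂. Both b₁ and b₂ are nonmaximal in I = ↓{t₁,z}, and I ∩ T = {t₁}. By (Z), some γ fixes t₁ and sends b₁ to b₂, which is impossible. The argument for b₁ is symmetric.

**Step 5: no colour is linked to two others.** By Step 4, a colour cannot be linked to two later colours.

Suppose T is linked to two earlier colours B and B′. By Step 4, B ∪ B′ is an antichain. By (Y), some γ fixes b₁ and moves b₁′. It would both fix and interchange the elements of T.

Finally, suppose there are linked pairs b_i < t_i and t_i < z_i. Apply (Z) to ↓{z₁,t₂}, b₁ and b₂. The resulting γ fixes z₁. But it interchanges the b_i, hence the t_i, hence the z_i. This is again a contradiction.

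**Step 6: the homomorphism condition.** Identify H_{b₁} with H_{b₂}. Suppose θ is a homomorphism from a submodule of H_{b₁} to H_{t₁}, with θu ≠ 0 and θv = 0 for some u and some v ≠ 0.

In the coordinates (b₁,b₂,t₁), let C be generated by (u,u,θu) and (v,0,0). Every (x,y,z) ∈ C satisfies θx = θy = z. The map (x,y,z) ↦ (y,x,z) preserves weight: if z ≠ 0 then x and y are both nonzero, and if z = 0 we use τ(b₁) = τ(b₂).

An extension would fix t₁ and send b₁ to b₂, which is impossible. This proves (E4).

### Sufficiency in Theorem 2

Assume (E1)–(E4). Any permutation of an unlinked colour is an automorphism of P. So is the swap (b₁ b₂)(t₁ t₂) of a linked pair. By (E1), these automorphisms are induced by isometries that permute the blocks.

Let f: C → H preserve weight. Then ⟨c⟩ and ⟨fc⟩ have the same profile for every c. By Lemma 5, it suffices to find a product γ of the above automorphisms with ⟨fc⟩ = γ⟨c⟩ for all c. We construct γ separately on each unlinked colour and each linked pair.

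**An unlinked colour O.** All elements of O have the same set Z of strict upper bounds, and Z is a union of colours. Equality of profiles gives

W := {c : ⟨c⟩ ∩ Z = ∅} = {c : ⟨fc⟩ ∩ Z = ∅}.

For c ∉ W, both ideals contain O. For c ∈ W, they meet O in the supports of c|_O and (fc)|_O, which have equal size. So c|_O ↦ (fc)|_O is a well-defined linear map on W|_O that preserves Hamming weight. By (E3) and Fact A, a single permutation of O carries the first support to the second for every c ∈ W. Take γ to be this permutation on O.

**A linked pair.** We use Dyshko's device of indicator functions [9]. Define submodules

U_i = {c ∈ C : i ∉ ⟨c⟩}, U′_i = {c ∈ C : i ∉ ⟨fc⟩}.

For each of the two colours {i,j}, equality of profiles says that

1_{U_i} + 1_{U_j} = 1_{U′_i} + 1_{U′_j}.

Choose a maximal one among these four submodules. A group is not the union of two proper subgroups, so this submodule occurs on both sides. Cancelling it shows that the two unordered pairs coincide.

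Suppose that no single permutation of {1,2} serves for both colours. Then U_{t₁} ≠ U_{t₂} and U_{b₁} ≠ U_{b₂}. After composing f with the swap if necessary,

U′_{t_i} = U_{t_i} and U′_{b_i} = U_{b_{3−i}} for i = 1, 2.

Since b_i < t_i, both U_{b₁} and U_{b₂} lie in U_{t₁} ∩ U_{t₂}. By symmetry, assume U_{t₁} ⊄ U_{t₂}.

Every element strictly above b₁ or t₂ is ≥ t₁. Hence, on U_{t₁}, the three maps

c ↦ c_{b₁}, c ↦ (fc)_{b₁}, c ↦ c_{t₂}

have kernels U_{b₁}, U_{b₂} and U_{t₁} ∩ U_{t₂} respectively. The first two embed the quotients U_{t₁}/U_{b_i} in H_{b₁}. The third induces a nonzero homomorphism from each quotient to H_{t₂} ≅ H_{t₁}.

By (E4) these homomorphisms are injective. So U_{b₁} = U_{t₁} ∩ U_{t₂} = U_{b₂}, a contradiction. This proves Theorem 2. ∎

### Proof of Theorem 1

For finite-dimensional blocks over 𝔽_q, condition (E2) is automatic and Fact B describes (E3). The homomorphism condition in (E4) says that dim H_{b₁} = 1. So (c) implies (a) by Theorem 2, and (a) trivially implies (b).

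Assume (b). By Proposition 7 we may take w to be a weighted poset weight. With M = 𝔽_q, Steps 1 and 3–6 use only codes of dimension at most two. Step 2 gives Hamming extension for such codes, which by the example after Fact B implies (E3). Hence (c) holds. ∎

## 5. Proof of Theorem 3

The implications (c) ⇒ (b) ⇒ (a) are in [1, Theorem 6.5]. We prove (d) ⇒ (c) and (a) ⇒ (d).

**Lemma 8.** Suppose the colours are partitioned into towers. Then ideals with equal profiles are conjugate under the product of the label groups of the towers.

*Proof.* Let O be the first colour on which I and J differ. Choose i ∈ (I∖J) ∩ O and j ∈ (J∖I) ∩ O.

Let O′ be an earlier colour in the tower of O. The order relation between O′ and O is nonempty and invariant under all label permutations. So it contains all pairs with equal labels or all pairs with different labels. In either case, ↓{i,j} contains the two elements of O′ that carry the labels of i and j. Both therefore lie in I ∩ O′ = J ∩ O′.

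Transposing these two labels leaves I unchanged on all earlier colours and brings I ∩ O closer to J ∩ O. Repeating this proves the lemma. ∎

Assume (d) and let w(x) = w(y). By Lemma 8, an isometry permuting the blocks reduces us to the case ⟨x⟩ = ⟨y⟩. Lemma 5, applied to the line through x, then gives (c).

Now assume (a). Call a quantity attached to v *radial* if it depends only on w(v). The association scheme property says that

#{x : w(x) = α, w(v+x) = β}

is radial for all α and β.

**Step 1: counting principal vectors.** A nonzero v is principal exactly when it is not a sum of two vectors of smaller weight. Indeed, if v has top i, then one summand is nonzero at i. If ⟨v⟩ has several maximal elements, split off the block of v at one of them.

Being principal is therefore radial. So the vectors of weight τ(O) are exactly the principal vectors with top in the colour O.

Let I = ⟨v⟩ and let x be principal with top i.

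* If i ∉ I, then ⟨v+x⟩ = I ∪ ↓i.
* If i ∈ I, then ⟨v+x⟩ ⊆ I. The inclusion is strict exactly when i is maximal in I and x_i = −v_i.

Put p_i = Π_{j<i} |H_j|. Count the x of weight τ(O) with w(v+x) ≤ w(v), and those with w(v+x) < w(v). This shows that

Σ_{i∈O∩I} (|H_i|−1)p_i and Σ_{i∈O∩max I} p_i

are radial. Taking I = ↓i for i ∈ O shows that p_i and |H_i| are constant on O. Hence the profiles of I and of max I are radial.

In particular, the profile of ↓i depends only on the colour of i. Induction over the colours, using ω(i) = τ(i) − ω(↓i∖{i}), shows that ω is constant on each colour. Thus H is balanced.

Call i ∉ I *addable* if I ∪ {i} is an ideal. For x principal with top i, this is equivalent to w(v+x) = w(v) + ω(i). So the number of addable elements of each colour is radial too.

**Step 2: generated ideals.** *If a union X of colours is an antichain and A ⊆ X, then the profile of A determines the profile of ↓A.*

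Start from the ideal (↓X∖X) ∪ A. While it has a maximal element outside X, delete one of the earliest possible colour. By Step 1, the colour deleted at each stage is determined by the current profile. The process ends at ↓A, which proves the assertion.

**Step 3: building the towers.** We add the colours in order. We maintain the following extra property:

(∗) If O and Z are consecutive colours of a tower, then |O| ≥ 2, and the sets ↓z ∩ O, for z ∈ Z, run through all singletons of O or through all complements of singletons.

Let P′ be the union of the colours already treated, G the product of its label groups, and Y the next colour. The ideals D_y = ↓y∖{y} ⊆ P′, for y ∈ Y, have a common profile π.

An element y is addable to an ideal J of profile π exactly when D_y = J. By Step 1, every such J is therefore some D_y. By Step 2, |D_y ∪ D_{y′}| is the same for all y ≠ y′. So the D_y are either all equal or all distinct.

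If they are all equal, this ideal is the only one of profile π, so it is G-invariant. We let Y start a new tower.

Otherwise |Y| ≥ 2, and by Lemma 8 the map y ↦ D_y is a bijection onto a G-orbit. Through this bijection, G acts on P′ ∪ Y by automorphisms. Let O be the last colour for which d = |D_y ∩ O| satisfies 0 < d < m = |O|. Such a colour exists because the D_y are distinct. The sets D_y ∩ O include all d-subsets of O, so

|Y| ≥ (m choose d) ≥ m.

For E ⊆ Y, let ν(E) be the number of elements of O whose set of upper bounds in Y is exactly E. By Step 2,

Σ_{E⊆Y∖A} ν(E) = |O∖↓A|

depends only on |A|, for A ⊆ Y. By Möbius inversion, ν(E) depends only on |E|. Also ν(E) > 0 for some E ≠ ∅, Y. Hence m ≥ (|Y| choose |E|) ≥ |Y|.

It follows that d ∈ {1, m−1} and that y ↦ D_y ∩ O is a bijection onto the d-subsets of O. Use it to transfer the labels of O to Y. The label group of the tower of O then acts on Y through these labels, and the other label groups act trivially on Y.

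It remains to check that O is the last colour of its tower. Suppose Z is the next one. By the choice of O, either every D_y contains Z or every D_y misses Z. The first is impossible because ↓Z ⊇ O. So Y ∪ Z is an antichain, and by Step 2 the number |↓{y,z} ∩ O| is independent of z ∈ Z. This contradicts (∗), since D_y ∩ O is a nonempty proper subset of O.

We append Y to the tower of O. Property (∗) is preserved, and by transitivity Y is related to every colour of that tower. This completes the induction and proves (d). ∎

## 6. Proof of Theorem 4

**Sufficiency.** Case (a) is Fact B.

Let q = 2 and let 𝓕 consist of all 2-subsets. Appending a parity bit identifies 𝔽₂ⁿ with the even-weight code of length n+1, and identifies 2w with the Hamming weight. By MacWilliams' theorem, a weight-preserving map extends to a coordinate permutation. Every such permutation preserves the even-weight code.

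If q = 2 and 𝓕 consists of all (n−1)-subsets, then the all-one vector **1** has weight 2 and every other nonzero vector has weight 1. A weight-preserving map f on C is injective. Either it fixes **1** ∈ C, or **1** lies in neither C nor f(C). In both cases it extends to an automorphism fixing **1**, which is an isometry.

**Necessity.** Let Δ = {x : w(x) ≤ 1}. For A ∈ 𝓕, the coordinate subspace H_A is maximal among the subspaces contained in Δ. Indeed, any larger subspace contains a vector whose support properly contains A.

If |A| < |B| with B ∈ 𝓕, an injection H_A → H_B preserves weight, and its extension contradicts this maximality. So all members of 𝓕 have the same size d, as observed in [5]. If 𝓕 is a partition, Fact B now gives (a).

Assume from now on that distinct A, B ∈ 𝓕 share a point i. Write e_S for the indicator vector of S.

Suppose w has the same spheres as a weighted poset weight. The vectors e_i, e_A and e_B have equal weights, and ⟨e_i⟩ is contained in both ⟨e_A⟩ and ⟨e_B⟩. So these three ideals are equal, and they also equal ⟨e_{A∪B}⟩. This gives w(e_{A∪B}) = 1, which is false. By Proposition 7, therefore, q = 2.

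Identify binary vectors with subsets. The isometry group is transitive on Δ∖{0}. So #{x ∈ Δ : x+v ∈ Δ} is the same for all nonzero v ∈ Δ. For j ∈ v, this number equals

2·#{x ∈ Δ : j ∈ x, x+v ∈ Δ}.

For v = {j}, the last condition is automatic. Comparing the two counts proves:

*If x, v ∈ Δ intersect, then x+v ∈ Δ.*

Take x = A and v = (B∖A) ∪ {i}. Then (A ∪ B)∖{i} ∈ Δ. Since all members of 𝓕 have size d, we obtain:

(†) If distinct A, B ∈ 𝓕 share a point i, then |A ∩ B| = d−1 and (A ∪ B)∖{i} ∈ 𝓕.

Consider the connected component of A in the intersection graph of 𝓕, and let N be the union of its members. Note that d ≥ 2.

If d = 2, then (†) shows that this component is the complete graph on N.

If d ≥ 3, then (†) shows that all d-subsets of the (d+1)-set A ∪ B belong to 𝓕. Suppose another member E meets A ∪ B. By (†) it does so in exactly d−1 points. If j is one of them, then E meets (A ∪ B)∖{j} in d−2 ≥ 1 points, contrary to (†). So N = A ∪ B, and the component consists of all its d-subsets.

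It remains to show that N = [n]. Suppose j ∉ N. The linear map defined by A ↦ A and B∖A ↦ {j} preserves weight, since A ∪ B and A ∪ {j} both have weight 2. Let g be an isometry extending it, and put z = g({i}).

The vectors {i}, A+{i} and (B∖A)+{i} have weight 1. Hence so do z, A+z and {j}+z. Every vector of weight 1 lies inside N or is disjoint from N. If z ⊆ N, then {j}+z violates this. If z ∩ N = ∅, then A+z violates it. So N = [n], and (b) holds. ∎

## 7. The hypotheses of Theorem 1

**The condition q ≥ 3 is necessary.** The binary weights of Theorem 4(b) respect support and have the MEP. As shown in §6, they do not have the spheres of any weighted poset weight in the given coordinates.

**For q ≥ 7, monotonicity can be dropped.** Suppose only that w(x) depends on supp x and vanishes exactly at 0. The isometry group then contains all invertible diagonal matrices.

Borevich [12] proved that, over a field with at least seven elements, any such group lies between a net group and its normalizer. A net group consists of all invertible matrices that are triangular with respect to a preorder on the coordinates. For the quotient poset, its orbits are the sets {x : ⟨x⟩ = I} and its invariant subspaces are the H_I, where I runs over the ideals. The normalizer permutes these subspaces.

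So w(x) depends only on ⟨x⟩, and every isometry induces an automorphism of the poset. The proof of Proposition 7 uses monotonicity only through these two facts. Hence Theorem 1 holds for all such w.

**For q = 3 and q = 4, monotonicity cannot be dropped.** Let p be the characteristic and n ≥ 4. Put w(0) = 0 and w(x) = 1 + (|supp x| mod p) for x ≠ 0.

The residue |supp x| mod p is the quadratic form Σx_i² when q = 3, and the Hermitian form Σx_i³ when q = 4. So w has the MEP by Witt's theorem. In the chain of supports {1} ⊂ {1,2} ⊂ {1,…,p+1}, the outer two have equal weight and the middle one has a different weight. No weight respecting support has these spheres.

## References

1. Y. Xu, H. Kan, G. Han, *Isometries and MacWilliams extension property for weighted poset metric*, arXiv:2202.01551.
2. Y. Xu, H. Kan, G. Han, *Reflexivity of partitions induced by weighted poset metric and combinatorial metric*, arXiv:2201.10828.
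3. Y. Xu, H. Kan, G. Han, *An elementary approach to MacWilliams extension property and constant weight code with respect to weighted Hamming metric*, arXiv:2511.00809.
4. R. A. Machado, M. Firer, *Weights which respect support and NN-decoding*, IEEE Trans. Inform. Theory 66 (2020); preliminary version arXiv:1804.07809.
5. J. A. Pinheiro, R. A. Machado, M. Firer, *Combinatorial metrics: MacWilliams-type identities, isometries and extension property*, arXiv:1703.08271.
6. A. Barra, H. Gluesing-Luerssen, *MacWilliams extension theorems and the local-global property for codes over rings*, arXiv:1307.7159.
7. T. Etzion, M. Firer, R. A. Machado, *Metrics based on finite directed graphs and coding invariants*, arXiv:1609.08067.
8. J. Y. Hyun, H. K. Kim, J. R. Park, *The weighted poset metrics and directed graph metrics*, arXiv:1703.00139.
9. S. Dyshko, *On extendability of additive code isometries*, Adv. Math. Commun. 10 (2016).
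10. V. A. Zinoviev, T. Ericson, *Fourier-invariant pairs of partitions of finite abelian groups and association schemes*, Probl. Inf. Transm. 45 (2009).
11. F. W. Anderson, K. R. Fuller, *Rings and Categories of Modules*, 2nd ed., Springer, 1992.
12. Z. I. Borevich, *A description of the subgroups of the complete linear group that contain the group of diagonal matrices*, J. Soviet Math. 17 (1981), 1718–1730.
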